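# A single graph induced complex recovers the homotopy type of a sampled manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey, Fan and Wang proved that a graph induced complex on a sparse subsample recovers the first homology group of a manifold. We show that one such complex recovers the entire homotopy type, in every dimension, under sampling conditions with absolute constants. The graph and the subsample are unchanged. Only the assignment of points to landmarks is altered, by an explicit local rule. Some alteration is necessary: both assignments used previously can create spurious second homology, however good the sampling. We also strengthen the guarantees for the unaltered complex.

## 1. Introduction

Let $M\subset\mathbb R^n$ be a compact connected smooth submanifold without boundary, of dimension $d\ge1$ and reach at least $\rho>0$. Let $P\subset M$ be a finite *$\varepsilon$-sample*: every point of $M$ is within $\varepsilon$ of $P$. A set of *landmarks* $Q\subseteq P$ is a *$\delta$-net* if its points are pairwise at least $\delta$ apart and every point of $P$ is within $\delta$ of $Q$. Write $d_X(x)$ for the Euclidean distance from $x$ to a set $X$.

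The Rips complex $R^\alpha$ consists of the subsets of $P$ of diameter at most $\alpha$. A *labelling* is a map $\nu:P\to Q$ that fixes $Q$. Its *graph induced complex* [DFW, Definition 2.1] is
$$G^\alpha_\nu=\{\nu(\tau):\tau\in R^\alpha\}.$$
The labelling induces a simplicial map $h:R^\alpha\to G_\nu^\alpha$. We call $\nu$ a *nearest labelling* if $|p-\nu(p)|=d_Q(p)$ for all $p$.

### Previous results

To my knowledge, the best inference guarantees for this complex are still those of Dey, Fan and Wang [DFW]; see also the book [DW].

* **Manifolds** (Theorem 4.2 there). If $4\varepsilon\le\alpha,\delta\le\frac13\sqrt{3/5}\,\rho\approx0.258\rho$, then $h$ is an isomorphism on $H_1(\,\cdot\,;\mathbb Z_2)$. Here $Q$ and $\nu$ are defined using shortest-path distance in the 1-skeleton of $R^\alpha$. Their Theorem 4.3 allows larger $\delta$, again only for $H_1$.
* **Euclidean labels** (Theorem 3.5). The $H_1$ isomorphism is proved only for surfaces in $\mathbb R^3$, with $12\varepsilon\le\alpha\le\frac2{27}\rho$ and $8\varepsilon\le\delta\le\frac2{27}\rho$.
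* **Higher homology** (Theorem 4.6). This requires two complexes on different subsamples, at scales $\alpha$ and $4(\alpha+2\delta)$, and a simplicial map between them.

Homotopy reconstruction is known for other complexes. Unions of balls and Rips complexes achieve it [NSW, La, ALS, K+, Ma], but on $Q$ these theorems require a scale larger than its covering radius. The purpose of the graph induced complex is to allow $\alpha\ll\delta$, where it resembles the restricted Delaunay complex. That complex can have the wrong homotopy type in dimension three [Ou]. Known remedies weight or perturb the landmarks [BGO, AL], or use the persistent homology of relaxed witness complexes [CO].

### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. Suppose
$$C\varepsilon\le\alpha\le\rho/C,\qquad \varepsilon\le\delta\le\rho/C,$$
and let $Q$ be any $\delta$-net of $P$. For the labelling $\nu$ constructed in Section 5, the map $h$ is a homotopy equivalence and $G_\nu^\alpha\simeq M$. Moreover,
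$$|p-\nu(p)|\le d_Q(p)+C\min\{\delta,\ d\,(\alpha+\delta^3/\rho^2)\}\qquad(p\in P).\tag{1}$$

No relation between $\alpha$ and $\delta$ and no genericity is assumed. The construction uses only the parameters and distances between nearby points. For fixed $d$ and $\alpha\ll\delta\ll\rho$, the bound (1) says that every label is nearest up to $o(\delta)$. Thus all simplices are still almost Delaunay.

The next theorem concerns the complex with its original Euclidean labels.

**Theorem 2.** Let $Q$ be a $\delta$-net and $\nu$ a nearest labelling.

* **(a)** If $4\varepsilon\le\alpha\le0.26\rho$ and $\delta\le0.26\rho$, then $h$ is an isomorphism on $\pi_1$, and $\pi_1(G_\nu^\alpha)\cong\pi_1(M)$.
* **(b)** If $20\delta+10\varepsilon\le\alpha\le\rho/16$, then $h$ is a homotopy equivalence and $G_\nu^\alpha\simeq M$. This holds for any $Q$ and any labelling that moves points by at most $\delta$.
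* **(c)** If $4\varepsilon\le\alpha\le\delta\le\rho/16$ and $\alpha+15(\varepsilon+\delta^3/\rho^2)\le\alpha'\le\rho/2$, then the image of the map $H_*(G^\alpha_\nu)\to H_*(G_\nu^{\alpha'})$ induced by inclusion is isomorphic to $H_*(M)$, with any coefficients.

Part (a) extends the surface theorem of [DFW] to every dimension and to $\pi_1$, over the whole numerical range of their Theorem 4.2. It does not extend to $H_2$.

**Theorem 3.** For every $\theta>0$ there are a smooth 3-sphere $M\subset\mathbb R^4$, an $\varepsilon$-sample $P$, a $\delta$-net $Q$ and a scale $\alpha$, with
$$\varepsilon\le\theta\alpha,\qquad\alpha\le\theta\delta,\qquad\delta^2/\rho\le\theta\alpha,$$
such that $H_2(G^\alpha_\nu;\mathbb Z_2)\ne0$ for every nearest labelling. The same holds if nets and nearest labels are defined by shortest-path distance.

The method also gives a single-scale theorem for the relaxed strong witness complex (cf. [dSC]),
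$$W^s=\{\sigma\subseteq Q:\ \exists p\in P\ \ \forall q\in\sigma,\ \ |p-q|^2\le d_Q(p)^2+s\}.$$

**Theorem 4.** There is an absolute constant $C$ such that, for every finite $\delta$-sample $Q$ of $M$, we have $W^s\simeq M$ whenever $Cd(\varepsilon\delta+\delta^4/\rho^2)\le s\le\delta^2$.

The constant in Theorem 1 is not optimized and is larger than the constants in [DFW]. We do not treat subsamples coarser than the reach, or general compact sets.

## 2. Preliminaries

Let $\pi$ be the nearest-point projection onto $M$, defined where $d_M<\rho$. Let $T_y$ be the affine tangent space at $y\in M$. The vector $x-\pi x$ is normal to $T_{\pi x}$. We use the following facts.

* **(F1)** If $d_M(x),d_M(x')\le u<\rho$, then $|\pi x-\pi x'|\le\frac{\rho}{\rho-u}|x-x'|$ [Fe, Theorem 4.8].
* **(F2)** For $y,y'\in M$, we have $d_{T_y}(y')\le|y-y'|^2/(2\rho)$ [Fe, Theorem 4.18].
* **(F3)** For $v\in T_y$, we have $d_M(v)\le|v-y|^2/(2\rho)$. Indeed, the geodesic from $y$ in direction $v-y$ has curvature at most $1/\rho$ [NSW, Proposition 6.1].
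* **(F4)** Let $x=\sum\lambda_iy_i$ be a convex combination of points of $M$, with $V=\sum\lambda_i|y_i-x|^2<\rho^2$. Then $u=d_M(x)$ satisfies $u\le V/(2\rho-u)\le V/\rho$.

For (F4), note that $u^2\le V$, and that (F2) gives
$$u^2=\sum\lambda_i\langle x-\pi x,y_i-\pi x\rangle\le u(V+u^2)/(2\rho).$$
If the $y_i$ lie in a ball of radius $r$, then $V\le r^2$. For two points, $V=\lambda_1\lambda_2|y_1-y_2|^2$.

**Comparison maps.** Suppose $K$ has its vertices in $M$ and each simplex lies in a ball of radius less than $\rho$. Let $\ell:K\to\mathbb R^n$ be the simplexwise affine map fixing the vertices, and put $\phi=\phi_K=\pi\ell:K\to M$.

For $\alpha\ge4\varepsilon$, a partition of unity subordinate to the open balls of radius $1.2\varepsilon$ about the points of $P$ defines a map $g:M\to R^\alpha$. Suppose $\nu$ moves every point by less than $\rho-\alpha$. Then $|\ell hg(y)-y|<\rho$. Projecting the straight-line homotopy to $M$ gives
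$$\phi hg\simeq \mathrm{id}_M.\tag{2}$$

**Collapses.** Let $K'\subset K$ be finite complexes, both containing the empty simplex. Suppose $K\setminus K'$ is closed under adding and deleting a fixed vertex $c$. Then $K$ collapses onto $K'$: remove the pairs $(\sigma\setminus\{c\},\sigma\cup\{c\})$ in order of decreasing dimension.

**Excess.** For $q\in Q$, put
$$e_q(x)=|x-q|^2-d_Q(x)^2=\max_{c\in Q}\big(|x-q|^2-|x-c|^2\big).$$
This function is nonnegative. It is convex because it is a maximum of affine functions.

**Lemma 5.** Let $Q$ be $\delta$-separated, let $q\in Q$ and $\lambda\in[0,1]$, and put $y_\lambda=y+\lambda(q-y)$. Every point at distance less than $\frac12(\lambda\delta-e_q(y)/\delta)$ from $y_\lambda$ has $q$ as its unique nearest landmark.

*Proof.* For a landmark $c\ne q$, the affine function $|x-c|^2-|x-q|^2$ has gradient of norm $2|q-c|$. Its value at $y_\lambda$ is at least $\lambda|q-c|^2-e_q(y)$. Divide by the gradient norm and use $|q-c|\ge\delta$. ∎

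## 3. Proof of Theorem 2

### Part (a)

*Each fibre of $\nu$ spans a connected subgraph of $R^\alpha$.* Suppose $\nu(p)=q$ and $|p-q|>\alpha$. Take $x\in[p,q]$ with $|x-p|=0.7\alpha$. By (F4), $d_M(x)\le\delta^2/(4\rho)\le0.02\rho$, and then
$$d_M(x)\le\frac{0.7\alpha\delta}{1.98\rho}<0.1\alpha.$$
Choose $p'\in P$ within $\varepsilon$ of $\pi x$. Then $|p'-x|<0.35\alpha$, so $|p'-q|<|p-q|$. Lemma 5, with $y=p$ and $\lambda\ge0.7\alpha/\delta$, gives $\nu(p')=q$. By (F1),
$$|p'-p|\le0.7\alpha/0.98+\alpha/4<\alpha.$$
Iterating connects $p$ to $q$ inside the fibre. Hence edge loops lift through $h$, and $h_*$ is surjective on $\pi_1$.

*The map $g_*$ is surjective on $\pi_1$.* Join each vertex $p$ to $g(p)$ by the straight path $\gamma_p$ in $R^\alpha$. In particular, $R^\alpha$ is connected. For an edge $ab$, let $w$ be the path $\pi([a,b])$ in $M$. By (F4), the projection moves points of $[a,b]$ by at most $0.065\alpha$.

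Along the first half of $w$, the support of $g$ is therefore within $(0.5+0.065+0.3)\alpha<\alpha$ of $a$. So the first half of $g\circ w$ lies in the closed star of $a$. Likewise, the second half lies in the closed star of $b$. The midpoint lies in a simplex containing $ab$. Since stars are contractible, $\gamma_a\cdot(g\circ w)\cdot\gamma_b^{-1}$ is homotopic to $ab$ relative to its endpoints. Concatenating along an edge loop proves surjectivity.

By (2), the composite of the surjections $g_*$ and $h_*$ is injective. Both are therefore isomorphisms. ∎

### Part (b)

We adapt the idea of collapsing a Rips filtration from [ALS]. Insert the edges with lengths in $(\alpha,2\alpha]$ one at a time, in nondecreasing order of length. Let $R\subset R'$ be the clique complexes before and after inserting an edge $ab$ of length $r$. By (F4), some $m\in P$ is within $\varepsilon+r^2/(4\rho)\le\varepsilon+r/32$ of the midpoint of $ab$. Put $c=\nu(m)$.

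Let $\sigma\in\nu(R')\setminus\nu(R)$, and write $\sigma=\nu(\tau)$ with $\tau\in R'$. Then $\tau$ contains $a$ and $b$, so all its points are within $\frac{\sqrt3}2r$ of the midpoint. Since $2\delta+\varepsilon<r/10$ and $\frac{\sqrt3}2+\frac1{32}+\frac1{10}<1$,

> every point within $2\delta$ of a point of $\tau$ is at distance less than $r$ from $m$.

In particular $\tau\cup\{m\}\in R'$, so $\sigma\cup\{c\}\in\nu(R')\setminus\nu(R)$.

Suppose $\sigma\setminus\{c\}=\nu(\tau')$ with $\tau'\in R$. Each point of $\tau'$ shares a label with a point of $\tau$, and so is within $2\delta$ of it. Hence $\tau'\cup\{m\}\in R$. This gives $\sigma\in\nu(R)$, a contradiction.

The new simplices are thus closed under adding and deleting $c$, so $\nu(R')$ collapses onto $\nu(R)$. Consequently the inclusion $i:G_\nu^\alpha\to G_\nu^{2\alpha}$ is a homotopy equivalence.

Now let $z$ be a point of a simplex $\nu(\tau)$ with $\tau\in R^\alpha$. The point $\ell(z)$ is within $1.05\alpha$ of every point of $\tau$, and within $0.07\alpha$ of $M$ by (F4). So $\tau$ and the support of $g\phi(z)$ together span a simplex of $R^{2\alpha}$. Linear interpolation gives $ihg\phi\simeq i$, whence $hg\phi\simeq\mathrm{id}$. Together with (2), this shows that $hg$ is a homotopy equivalence.

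The same argument with $Q=P$, $\nu=\mathrm{id}$ and $\delta=0$ shows that
$$g\text{ is a homotopy equivalence whenever }10\varepsilon\le\alpha\le\rho/16.\tag{3}$$
Hence $h$ is one too. ∎

### Part (c)

Put $\zeta=\delta^3/\rho^2$ and $\xi=\varepsilon+\zeta$.

*Claim. If $x$ lies in the convex hull of $\nu^{-1}(q)$, then some point labelled $q$ is within $5\xi$ of $y=\pi x$.*

By (F4), $|x-y|\le\delta^2/\rho$, so $|y-q|\le\frac{17}{16}\delta$. Let $c$ be a landmark nearest to $y$. Voronoi cells are convex, so $|x-q|\le|x-c|$. Applying (F2) to $c$ and $q$,
$$e_q(y)\le2\langle y-x,c-q\rangle\le 2\,\frac{\delta^2}\rho\cdot\frac{(17\delta/16)^2}{\rho}\le3\delta\zeta.$$
Take $\lambda=(3\varepsilon+4\zeta)/\delta<1$. By (F4), some $p\in P$ satisfies
$$|p-y_\lambda|\le\varepsilon+0.08\lambda\delta=1.24\varepsilon+0.32\zeta.$$
The radius in Lemma 5 is at least $1.5\varepsilon+0.5\zeta$, so $\nu(p)=q$. Finally, $|p-y|\le\frac{17}{16}\lambda\delta+|p-y_\lambda|\le5\xi$. This proves the claim.

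For each nonempty $\sigma\in G^\alpha_\nu$, choose a simplex $\{p_q^\sigma:q\in\sigma\}\in R^\alpha$ with $\nu(p_q^\sigma)=q$. Let $m^\sigma$ be one of its points. Define $\Psi:G_\nu^\alpha\to\mathbb R^n$ to be affine on the barycentric subdivision and to send the barycentre of $\sigma$ to $m^\sigma$.

Let $z$ have coordinates $t_j$ in the subdivision simplex $\sigma_0\subset\dots\subset\sigma_k$. For $q\in\sigma_0$, put $x_q=\sum_jt_jp_q^{\sigma_j}$. The set $\{x_q:q\in\sigma_0\}\cup\{\Psi z\}$ has diameter at most $\alpha$. Each of its points is a convex combination of sample points within $2\delta$ of one landmark, and so is within $4\delta^2/\rho\le\rho/64$ of $M$. By (F1), its projection to $M$ has diameter at most $\alpha+5\zeta$.

Replace each $\pi x_q$ by the sample point from the claim, and replace $\pi\Psi z$ by the support of $g\pi\Psi z$. The resulting subset of $P$ has diameter at most $\alpha+15\xi\le\alpha'$. Thus $hg\pi\Psi z$ lies in the closed star of $\sigma_0$ in $G_\nu^{\alpha'}$. So does $z$.

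These stars are contractible, and they grow when the chain is enlarged. Two maps with a common contractible carrier are homotopic [Bj, Lemma 10.1]. Hence the inclusion $i:G^\alpha_\nu\to G_\nu^{\alpha'}$ is homotopic to $ihg\pi\Psi$. It follows that $\operatorname{im}i_*=\operatorname{im}(ihg)_*$. By (2) at scale $\alpha'$, the map $(ihg)_*$ is injective. ∎

## 4. A nerve theorem that survives perturbation

A complex sandwiched between two good nerves need not have their homotopy type. The following proposition gives a condition under which it does. It is the core of the paper.

Let $Q\subset M$ be finite, put $D=\max_Md_Q$, and fix $L\ge D$ and $\kappa\in\{0,1\}$. Define
$$\omega=L^2/\rho,\qquad E_q(x)=|x-q|^2-(1-\kappa)d_Q(x)^2,\qquad E_\sigma=\max_{q\in\sigma}E_q.$$
Thus $E_q$ is either the excess $e_q$ or the squared distance to $q$. In both cases it is convex.

For $y,y'\in M$ with $E_q(y)\le3L^2$ and $|y-y'|\le L$, the bound $d_Q\le L$ on $M$ gives
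$$|y-q|\le2L,\qquad E_q(y')\le E_q(y)+7L|y-y'|.\tag{4}$$

**Proposition 6.** There is an absolute constant $C_0$ with the following property. Let $\eta\ge\omega^2$ and $s\le L^2$, and assume
$$s\ge C_0d\eta\quad\text{if }\kappa=0,\qquad s\ge C_0(\eta+D^2)\quad\text{if }\kappa=1.\tag{5}$$
Let $K$ be a simplicial complex with vertices in $Q$ satisfying:

* **(K1)** If $E_\sigma(y)\le s-\eta$ for some $y\in M$, then $\sigma\in K$.
* **(K2)** For each $\sigma\in K$ there is $y\in M$ such that $E_\sigma(y)\le s+\eta$, and $\sigma\cup\{c\}\in K$ for every $c\in Q$ with $E_c(y)\le s-\eta$.

Then $\phi_K:K\to M$ is a homotopy equivalence.

*Proof.* All implied constants below are absolute and independent of $C_0$, which is chosen last. Since $\omega^2\le\eta\le L^2/C_0$, we may assume $L\le\rho/100$. The map $\phi_K$ is defined, by (K2) and (4).

Set
$$\psi_q(x)=d_{T_q}(x)^2+(L/\rho)^2|x-q|^2,\qquad F_q=E_q+\psi_q,\qquad F_\sigma=\max_{q\in\sigma}F_q.$$
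Each $F_\sigma$ is strongly convex on $\mathbb R^n$. Let $x_\sigma$ be its unique minimizer and $f(\sigma)$ its minimum. By (F2),
$$\psi_q(x)=O(\omega^2)\quad\text{if }d_M(x)=O(\omega)\text{ and }|x-q|=O(L).\tag{6}$$

**Step 1: two estimates.** We first show that, for an absolute constant $C_1$,
$$F_q(x)\le4L^2\ \Longrightarrow\ |x-q|\le5L\ \text{ and }\ F_q(\pi x)\le F_q(x)-\tfrac12d_M(x)^2+C_1\omega^2.\tag{7}$$

Suppose $|x-q|>5L$, and take $x'\in[q,x]$ with $|x'-q|=5L$. Since $F_q(q)=0$, convexity gives $F_q(x')\le4L^2$. So $d_{T_q}(x')\le2L$. By (F3), $d_M(x')\le3L$, and hence $d_Q(x')\le4L$. Then $E_q(x')\ge9L^2$, a contradiction.

Now put $y=\pi x$ and $u=|x-y|\le5L$. For every landmark $c$ within $10L$ of $y$, (F2) gives
$$|x-c|^2=|y-c|^2+u^2+O(u\omega).$$
Apply this to $q$ and to a landmark nearest to $y$. We obtain $E_q(x)\ge E_q(y)-O(u\omega)$. By (F3), $d_{T_q}(x)\ge u-O(\omega)$, so $\psi_q(x)\ge u^2-O(u\omega)$. By (6), $\psi_q(y)=O(\omega^2)$. Therefore
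$$F_q(y)\le F_q(x)-u^2+O(u\omega+\omega^2),$$
which implies (7).

Put $t=s-\eta-C_1\omega^2$. For large $C_0$ we have $t\ge s/2$. Call $x$ *close* if $d_M(x)^2\le2C_1\omega^2$. If $x$ is close and $c$ is any landmark nearest to $x$, then (5) and (6) give
$$|x-c|\le D+O(\omega),\qquad F_c(x)\le2\kappa D^2+O(\omega^2)<t.\tag{8}$$

**Step 2: a good nerve inside $K$.** The sets $U_q=\{F_q<t\}$ are open and convex. Let $U$ be their union and $N=\{\sigma:f(\sigma)<t\}$ their nerve. By (8), $U$ contains every close point. In particular it contains $M$.

Let $x\in U_q$. If $x$ is close, then so is every point of $[x,\pi x]$. Otherwise (7) gives $\pi x\in U_q$, so $[x,\pi x]\subset U_q$. Hence $U$ deformation retracts onto $M$ along these segments.

By the nerve theorem for open convex covers [Ha, §4G], a subordinate partition of unity gives a homotopy equivalence $\gamma:U\to N$. For $y\in M$ we have $|\ell\gamma(y)-y|\le5L$, so $\phi_N\gamma|_M\simeq\mathrm{id}_M$. Therefore $\phi_N$ is a homotopy equivalence.

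If $\sigma\in N$, then (7) gives $E_\sigma(\pi x_\sigma)<s-\eta$. Thus $N\subseteq K$ by (K1). It remains to collapse $K$ onto $N$.

**Step 3: a cone vertex.** We claim that for every $\sigma\in K\setminus N$ there is a landmark $c$ such that
$$F_c(x_\sigma)<f(\sigma),\qquad\text{and}\qquad\tau\cup\{c\}\in K\ \text{ whenever }\sigma\subseteq\tau\in K.\tag{9}$$

Write $x=x_\sigma$ and $Y=\{y\in M:E_\sigma(y)\le s+\eta\}$. The set $Y$ is nonempty by (K2). By (4), (6) and $f(\sigma)\ge t$,
$$F_\sigma(y)\le s+O(\eta),\qquad F_\sigma(y)-f(\sigma)=O(\eta)\qquad(y\in Y).\tag{10}$$
In particular $f(\sigma)\le4L^2$. Since $x$ minimizes $F_\sigma$, (7) forces $x$ to be close.

Let $S$ be the set of landmarks nearest to $x$. By (8), every $c\in S$ satisfies the first condition in (9). It now suffices to find **one** $c\in S$ with $E_c\le s/2$ on **all** of $Y$. Indeed, for $\sigma\subseteq\tau\in K$, the point that (K2) provides for $\tau$ lies in $Y$, and $s/2\le s-\eta$.

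*Case $\kappa=1$.* The function $F_\sigma-|\cdot|^2$ is convex, so $|y-x|^2\le F_\sigma(y)-f(\sigma)=O(\eta)$ on $Y$. By (8), any $c\in S$ satisfies
$$E_c(y)=|y-c|^2\le2D^2+O(\eta)\le s/2\qquad(y\in Y).$$

*Case $\kappa=0$.* The function $F_\sigma$ is the maximum, over $q\in\sigma$ and $c\in Q$, of the smooth convex functions
$$F_q(y)-e_c(y)=|y-q|^2-|y-c|^2+\psi_q(y).$$
Those that attain the maximum at $x$ have $c\in S$. Since $x$ is the minimizer, some convex combination of them has zero gradient at $x$. That combination is therefore at least $f(\sigma)$ everywhere. Summing its coefficients over $q$ gives a probability vector $\mu$ on $S$ with
$$\sum_c\mu_ce_c(y)\le F_\sigma(y)-f(\sigma)=O(\eta)\qquad(y\in Y).\tag{11}$$

Apply Carathéodory's theorem to the orthogonal projection of $S$ onto $T=T_{\pi x}$. It gives a probability vector $\mu'$ on $S$, with at most $d+1$ nonzero entries, such that $v=\sum_c(\mu'_c-\mu_c)c$ is normal to $T$.

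The points of $S$ and $Y$ lie on $M$ within $O(L)$ of $\pi x$. By (F2), they are within $O(\omega)$ of $T$, as is $x$. So $v$ and the normal component of $y-x$ both have length $O(\omega)$. Since all points of $S$ are equidistant from $x$,
$$\sum_c(\mu'_c-\mu_c)e_c(y)=-2\langle y-x,v\rangle=O(\omega^2)\qquad(y\in Y).$$
With (11), this gives $\sum_c\mu'_ce_c=O(\eta)$ on $Y$. Choose $c$ with $\mu'_c\ge1/(d+1)$. All excesses are nonnegative, so $E_c=e_c=O(d\eta)$ on $Y$. By (5), this is at most $s/2$. This proves (9).

**Step 4: the collapse.** We group simplices by their minimizers, as in the Morse theory of Čech and Delaunay complexes [BE]. For $\sigma\in K\setminus N$, let
$$b(\sigma)=\{q\in\sigma:F_q(x_\sigma)=f(\sigma)\}.$$
For $b=b(\sigma)$, the functions $F_b$ and $F_\sigma$ agree near $x_\sigma$. By convexity, $x_b=x_\sigma$ and $f(b)=f(\sigma)$. In particular $b\in K\setminus N$. The class of simplices with this value of $b$ is exactly
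$$\{\tau\in K:\ \tau\supseteq b,\ \ F_q(x_b)<f(b)\text{ for all }q\in\tau\setminus b\}.$$
This class is closed under adding and deleting the vertex $c$ that (9) provides for $b$.

Suppose $\sigma\subset\sigma'$ lie in different classes $b$ and $b'$. Then either $f(b)<f(b')$, or the two minimizers coincide and $b\subsetneq b'$. Add the classes to $N$ in lexicographic order of $(f(b),|b|)$, breaking ties arbitrarily. Each stage is a complex, and it collapses onto the previous stage. Thus $K$ collapses onto $N$. Since $\phi_K|_N=\phi_N$, the proposition follows. ∎

**Proof of Theorem 4.** Take $\kappa=0$, $L=\delta$ and $\eta=7\varepsilon\delta+\omega^2$. Then (5) holds when $C\ge7C_0$. For (K1), move $y$ to a sample point within $\varepsilon$ and use (4). For (K2), take $y$ to be a sample point witnessing $\sigma$. ∎

## 5. Proof of Theorem 1

If $\alpha\ge30\delta$, use a nearest labelling and Theorem 2(b). From now on assume $\alpha<30\delta$. Note that $D\le\delta+\varepsilon\le2\delta$.

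**Parameters.** Put $\Delta=d(\alpha+\delta^3/\rho^2)$ and $\Gamma=300C_0$. Choose
$$(\kappa,L,s)=\begin{cases}(0,\ 2\delta,\ 16C_0\delta\Delta)&\text{if }4C_0\Delta\le\delta,\\[2pt] (1,\ \Gamma\delta,\ \Gamma^2\delta^2)&\text{otherwise,}\end{cases}$$
and let $\eta=7\alpha L+\omega^2$. In both cases $D\le L\le\Gamma\delta$ and $s\le L^2$.

In the first case $d\eta\le16\delta\Delta$, so (5) holds. In the second case,
$$\eta+D^2\le\Big(\frac{210}\Gamma+\frac{\Gamma^2}{C^2}+\frac4{\Gamma^2}\Big)s,$$
so (5) holds for large $C$. In both cases it follows that $\alpha\le L$.

**The labelling.** Put $\beta=\alpha/40$.

1. Choose a maximal $\beta$-separated subset $Z\subseteq P$. The open balls $B_z$ of radius $\beta/2$ about the points $z\in Z$ are disjoint.
2. For each $z\in Z$, form the list $\Lambda(z)=\{q\in Q:E_q(z)\le s-\alpha L/2\}$.
3. Give each label in $\Lambda(z)$ to a different point of $(P\setminus Q)\cap B_z$.
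4. Give every remaining point a nearest landmark as its label.

**There are enough points for the third step.** By (4), all landmarks in $\Lambda(z)$ or in $B_z$ are within $2L$ of $z$. By (F2), they are within $2L^2/\rho\le\delta/4$ of $T_z$, for large $C$. Their projections to $T_z$ are thus $\delta/2$-separated. Comparing volumes, there are at most $(8\Gamma+1)^d$ of them.

By (F3), every point of the disc of radius $\beta/4$ about $z$ in $T_z$ is within
$$r_0=\varepsilon+\beta^2/(32\rho)\le41\beta/C$$
of a sample point. For large $C$, that sample point lies in $B_z$. Comparing volumes again,
$$|P\cap B_z|\ge\big(\beta/(4r_0)\big)^d\ge(C/164)^d\ge2(8\Gamma+1)^d$$
once $C\ge328(8\Gamma+1)$. So the construction is possible, with $C$ independent of $d$.

**Two properties of the labelling.**

* **(M1)** $E_{\nu(p)}(p)\le s$ for all $p\in P$.
* **(M2)** If $y\in M$ and $E_q(y)\le s-\alpha L$, then some point labelled $q$ is within $\alpha/4$ of $y$.

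For a point labelled in the third step, (4) gives $E_{\nu(p)}(p)\le s-\alpha L/2+7L\beta/2\le s$. For any other point, $E_{\nu(p)}(p)\le\kappa D^2\le s$. This proves (M1).

For (M2), choose $z\in Z$ within $\varepsilon+\beta\le2\beta$ of $y$. Since $14\beta\le\alpha/2$, (4) gives $q\in\Lambda(z)$. The point of $B_z$ that received the label $q$ is within $2.5\beta\le\alpha/4$ of $y$.

**The complex $G_\nu^\alpha$ satisfies (K1) and (K2).** Suppose $E_\sigma(y)\le s-\eta$. By (M2), there are points within $\alpha/4$ of $y$ carrying all the labels in $\sigma$. They form a simplex of $R^\alpha$. This proves (K1).

For (K2), write $\sigma=\nu(\tau)$ with $\tau\in R^\alpha$. By Jung's theorem, the smallest ball containing $\tau$ has radius at most $\alpha/\sqrt2$. Its centre $x$ lies in the convex hull of $\tau$, so $d_M(x)\le\alpha^2/(2\rho)\le\alpha/32$. Thus $y=\pi x$ is within $\frac34\alpha$ of every point of $\tau$. By (M1) and (4), $E_\sigma(y)\le s+\eta$.

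If $E_c(y)\le s-\eta$, then (M2) gives a point $p$ labelled $c$ within $\alpha/4$ of $y$. Hence $\tau\cup\{p\}\in R^\alpha$ and $\sigma\cup\{c\}\in G^\alpha_\nu$. This proves (K2).

By Proposition 6, $\phi:G_\nu^\alpha\to M$ is a homotopy equivalence. By (2) and (3), so is $h$.

**The bound (1).** If $\nu(p)$ is not a nearest landmark, then separation of $Q$ gives $|p-\nu(p)|+d_Q(p)\ge\delta$. By (M1),
$$|p-\nu(p)|-d_Q(p)\le e_{\nu(p)}(p)/\delta\le s/\delta.$$
In the first case $s/\delta=16C_0\Delta\le4\delta$. In the second, $s/\delta=\Gamma^2\delta\le4C_0\Gamma^2\Delta$. Both give (1). ∎

## 6. Proof of Theorem 3

We arrange for an edge to be witnessed at exactly two places, with disjoint sets of neighbouring labels. Choose $t>0$ small, then $w>0$ small in terms of $t$, and finally $\gamma>0$ small in terms of both.

**Eight sites.** Put
$$u=\tfrac12-\tfrac23t^2,\qquad v=\sqrt{1-u^2},\qquad\delta=\sqrt{1+\tfrac43t^2},\qquad\delta_0=\sqrt{1+\tfrac76t^2}.$$
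In $\mathbb R^3$, take the two *poles* $(0,0,\pm\delta_0)$ and the six *hexagon sites*
$$A=(-w-1,0,t),\qquad A^\pm=(-w-u,\pm v,t),$$
$$B=(w+1,0,-t),\qquad B^\pm=(w+u,\pm v,-t).$$
We have $|A-A^\pm|=|B-B^\pm|=\delta$ and $|A^\pm-B^\pm|^2\ge4u^2+4t^2\ge\delta^2$. All other distances have limits at least $\sqrt2$ as $t,w\to0$. So the eight sites are $\delta$-separated. As $w\to0$, the norms of the hexagon sites tend to $\sqrt{1+t^2}<\delta_0$.

In the limit $t=w=0$, every unit vector has inner product at least $0.65$ with a pole or a vertex of the regular hexagon. So for small $t,w$ and any $X\in\mathbb R^3$, some site $q$ has $\langle X,q\rangle\ge0.6|X|$. If $|X|\le1.2$, this gives
$$|X-q|\le|q|\le\delta_0<\delta.\tag{12}$$

Put $k=t/(w+u)$. For $X=(x,y,z)$, direct expansion gives
$$\begin{aligned}|X-A|^2-\min_\pm|X-A^\pm|^2&=2(1-u)(w+x)+2v|y|,\\ |X-B|^2-\min_\pm|X-B^\pm|^2&=2(1-u)(w-x)+2v|y|,\\ |X-A^\pm|^2-|X-B^\pm|^2&=4(w+u)(x-kz).\end{aligned}\tag{13}$$

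**The sample.** Set
$$\alpha=\frac{2w}{1-2k},\qquad r=k\alpha,\qquad z_0=\frac{\alpha}{2k},$$
so that $w+r=\alpha/2$. Let $M\subset\mathbb R^4$ be a smooth 3-sphere whose intersection with the ball of radius $10$ about the origin is a flat ball $\Omega\subset\mathbb R^3\times\{0\}$. Dilating a smooth convex hypersurface with a flat piece makes its reach as large as we wish.

Define a pair of closed slabs and four points on their outer faces:
$$\Sigma=\{X\in\Omega:\ w-r\le|x|\le w+r\},$$
$$a_\pm=(-\alpha/2,0,\pm z_0),\qquad b_\pm=(\alpha/2,0,\pm z_0).$$
Let $P$ consist of the eight sites, these four points, and a finite $\gamma$-dense subset of $M\setminus\Sigma$. Then $P\cap\Sigma=\{a_\pm,b_\pm\}$, and $P$ is an $\varepsilon$-sample with $\varepsilon=2k\alpha$. Taking $t$ small, then $w$ small, then $\rho$ large gives the inequalities in the theorem.

Extend the eight sites to a maximal $\delta$-separated subset $Q$ of $P$. This is a $\delta$-net. By (12), all other landmarks have norm greater than $1.2$. Since $\alpha,z_0\to0$ as $w\to0$, sample points within $z_0+2\alpha$ of the origin are labelled by hexagon sites.

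**The simplices containing $AB$.** A sample point in $\Omega$ with $x>-\alpha/2$ has $x>-w+r$, so by (13) it is not labelled $A$. Likewise, a sample point with $x<\alpha/2$ is not labelled $B$. Also by (13), $a_\pm$ are labelled $A$ and $b_\pm$ are labelled $B$. Hence the only edges of $R^\alpha$ mapping onto $AB$ are $a_+b_+$ and $a_-b_-$.

Let $X$ be another sample point adjacent to both $a_+$ and $b_+$. Then $|x|<\alpha/2$, so $X$ is labelled neither $A$ nor $B$. Since $X\notin\Sigma$, in fact $|x|<\alpha/2-2r$. Also $kz\ge k(z_0-\alpha)=\alpha/2-r$. Thus $x-kz<-r$, and by (13) the label of $X$ is $A^+$ or $A^-$.

Symmetrically, every other point adjacent to both $a_-$ and $b_-$ is labelled $B^+$ or $B^-$. So every simplex containing $AB$ lies in
$$\{A,B,A^+,A^-\}\quad\text{or}\quad\{A,B,B^+,B^-\}.\tag{14}$$

**A nonzero class.** The following six points lie outside $\Sigma$. By (13), sample points sufficiently near them have the labels shown.

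| Point | Label | Point | Label |
|---|---|---|---|
| $(0,\ 0.1\alpha,\ z_0)$ | $A^+$ | $(0,\ 0.1\alpha,\ -z_0)$ | $B^+$ |
| $(-0.1\alpha,\ 0.1\alpha,\ 0)$ | $A^+$ | $(0.1\alpha,\ 0.1\alpha,\ 0)$ | $B^+$ |
| $(-0.6\alpha,\ 0,\ 0)$ | $A$ | $(0.6\alpha,\ 0,\ 0)$ | $B$ |

The first row, together with $a_\pm,b_\pm$, gives the triangles $ABA^+$ and $ABB^+$. The other two rows give $AA^+B^+$ and $BA^+B^+$. These four triangles form a mod 2 cycle in $G^\alpha_\nu$.

Consider the cochain equal to $1$ on $ABA^+$ and $ABA^-$, and $0$ on all other triangles. By (14), the only possible tetrahedron containing either of these triangles is $ABA^+A^-$, which contains both. So the cochain is a cocycle. It takes the value $1$ on our cycle. Hence $H_2(G^\alpha_\nu;\mathbb Z_2)\ne0$.

**Shortest-path distance.** Let $d_G$ be this distance, so $d_G(p,q)\ge|p-q|$. For sample points $p,q$ of norm at most $3$ there are two upper bounds.

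1. If their $x$-coordinates differ by at least $0.4$, then $d_G(p,q)\le|p-q|+O(\gamma/\alpha)$. Indeed, the segment $pq$ meets each slab in an interval of length at most $30r<\alpha/2$. Subdivide it at points outside $\Sigma$ into $O(1/\alpha)$ pieces of length at most $0.8\alpha$. Then move the subdivision points into $P$.
2. In general, $d_G(p,q)\le|p-q|+O(\alpha)$ for small $\gamma$. Move each endpoint parallel to the $x$-axis into $\{|x|\ge\alpha\}$. If they are now on the same side, join them by a segment. Otherwise route the path through $X_0\pm(\alpha,0,0)$, where $X_0$ is the point at which their segment meets $x=0$. This adds $O(\alpha)$ to the length, and the path crosses the slabs only perpendicularly. Approximate it as in the first bound.

Now extend the eight sites to a maximal $\delta$-separated subset for $d_G$. The second bound and (12) again put all other landmarks outside the ball of radius $1.2$.

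In every label comparison used above, the winner is a hexagon site whose $x$-coordinate differs from that of the sample point by at least $0.4$. It wins by a positive margin independent of $\gamma$. Points labelled $A$ or $B$ have norm at most $3$, so only such norms need be considered. By the first bound, all these comparisons remain valid for $d_G$ when $\gamma$ is small. The same cycle and cocycle finish the proof. ∎
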